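\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\lv}{\ell^{\vee}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
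\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gcrd}{gcrd}

\title[Classification of Skew Polynomial Hermitian Codes]{A Complete Classification of Maximum Hermitian $d$-Codes from Skew Polynomial Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Santonastaso and Zhou used skew polynomial rings to construct maximum additive $d$-codes of $n\times n$ Hermitian matrices for all parameters. They also gave necessary conditions for the equivalence of two of their codes in part of the range $d>n/2$. We enlarge their family and classify it completely. For every finite field and all $2\le d\le n$, we give a necessary and sufficient condition for equivalence and count the classes exactly. Apart from one degenerate class, we determine the automorphism groups and show that none of the codes is equivalent to a trace code of Schmidt. In particular, for every prime power $Q=p^h$ and all $2\le d\le n-1$, there are at least $\phi(n)Q/(4h)$ pairwise inequivalent maximum additive Hermitian $d$-codes over $\F_{Q^2}$. The proofs extend scalars until the codes become spaces of periodic band matrices.
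\end{abstract}

\maketitle

\section{Introduction}

The distance $\rk(H_1-H_2)$ makes any space of matrices over a finite field a metric space, and a subset whose distinct elements are at distance at least $d$ is called a $d$-code. Optimal $d$-codes were found by Delsarte and Gabidulin for unrestricted matrices \cite{Del,Gab}. Alternating matrices were studied by Delsarte and Goethals \cite{DG}, and symmetric and Hermitian matrices by Schmidt \cite{Sch15,Sch18}.

Let $Q=p^h$, $\F=\F_Q$, $\E=\F_{Q^2}$ and $\bar x=x^Q$. By \cite[Theorem~1]{Sch18}, an additive $d$-code $\cC$ in the space $\cH_n(\E/\F)$ of Hermitian matrices satisfies
\begin{equation}\label{eq:bound}
|\cC|\le Q^{n(n-d+1)},
\end{equation}
and it is called \emph{maximum} when equality holds. Schmidt's constructions leave out the case where $n$ and $d$ are even and $4\le d\le n-2$. Equivalence questions for his codes, and a further family with $d=2$, are treated in \cite{LLTZ,TZ}.

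Santonastaso and Zhou \cite{SZ} recently obtained maximum additive codes for all $n$ and $d$, building on Sheekey's skew polynomial codes \cite{She}. Their code $\cS_\ell(F)$ depends on an irreducible self-reciprocal polynomial $F$ of degree $s$ over a subfield $\F_q$ with $q^s=Q^2$, and $\ell=s(n-d+1)/2-1$. They introduced the Lyapunov invariant of a Hermitian code and computed it for $n\ge3$ and $1\le\ell<ns/4$, a condition which forces $d>n/2$. In that range, and for $\ell\ne n$, they derived necessary conditions for equivalence: a scaling relation if $\ell<n$, and a weaker $\mathrm{PGL}_2(\F_q)$-relation if $\ell>n$. For $s>2$ they also separated their codes from Schmidt's. For Sheekey's untwisted codes in the full matrix space, the same authors have a complete classification \cite{SZ2}.

The purpose of this paper is to solve the Hermitian equivalence problem for all parameters, in a larger family. Call $(\K,\sigma,u)$ an \emph{admissible triple} if $\K=\F_q$ is a subfield of $\F$, the automorphism $\sigma$ generates $\Gal(\F_{q^n}/\K)$, and
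\[
u\in\E,\qquad \K(u)=\E,\qquad u\bar u\in\K.
\]
Each admissible triple gives a maximum additive $d$-code $\cS_d(\K,\sigma,u)$. The codes of \cite{SZ} are those with $u\bar u=1$. The triples with $(\K,d)=(\F,n)$ are degenerate and give a single equivalence class. For all other triples and all $2\le d\le n$, we prove the following.
\begin{itemize}
\item The codes $\cS_d(\K,\sigma,u)$ and $\cS_d(\K',\sigma',u')$ are equivalent if and only if
\[
\K'=\K,\qquad \sigma'=\sigma^{\pm1},\qquad u'\in\K^\times\tau(u)\ \text{ for some }\tau\in\Aut(\E)
\]
(Theorem~\ref{thm:main}).
\item The linear automorphism group has order $n(q^n-1)$. We describe it explicitly and find the order of the full group (Theorem~\ref{thm:aut}).
\item The Lyapunov invariant has the form found in \cite{SZ} for $n\ge3$ and $1\le\ell<ns/4$. Consequently none of the codes is equivalent to one of Schmidt's, even when $s=2$ (Theorem~\ref{thm:lyap} and Corollary~\ref{cor:schmidt}).
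\end{itemize}

The classification gives an exact formula for the number of classes (Corollary~\ref{cor:count}). With $\phi$ denoting Euler's function, it strengthens the existence theorem of \cite{SZ} as follows: \emph{for every $Q$ and all $2\le d\le n-1$, the space $\cH_n(\E/\F)$ contains at least}
\[
\frac{\phi(n)\,Q}{4h}
\]
\emph{pairwise inequivalent maximum additive $d$-codes.} For example, if $Q=p$ is an odd prime, the family has exactly $\phi(n)(p+1)/4$ classes for each such $d$. In this case \cite{SZ} gives about $p/8$ classes when $n/2<d<n$, and no count when $d\le n/2$.

The computation in \cite{SZ} compares coefficients of products of skew polynomials. It uses $\ell<ns/4$ to keep these products from being reduced modulo $F(X^n)$. We instead extend scalars to an algebraic closure, where the code is stable under a split torus and decomposes entry by entry. Every question then concerns spans of consecutive powers of $u$. When these spans are nearly all of $\E$, we pass to their orthogonal complements.

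\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects background and two lemmas on consecutive powers. Section~\ref{sec:algebra} introduces the involution and its matrix model, and Section~\ref{sec:codes} describes the codes in that model. Section~\ref{sec:lyap} computes the Lyapunov invariant. Section~\ref{sec:equiv} contains the classification, the automorphism groups and the enumeration.

\section{Preliminaries}\label{sec:prelim}

We assume $2\le d\le n$ throughout. Congruences between integers are modulo $n$.

\subsection{Hermitian $d$-codes}
Write $H^*=\bar H^\top$. Two additive codes in $\cH_n(\E/\F)$ are \textbf{equivalent} if one is carried onto the other by a map
\begin{equation}\label{eq:equiv}
H\longmapsto\mu\,GH^\tau G^*,\qquad \mu\in\F^\times,\quad G\in\GL_n(\E),\quad\tau\in\Aut(\E);
\end{equation}
see \cite{Wan}. The equivalence is \textbf{linear} if $\tau$ is the identity. Since $n\ge2$, the map determines $\tau$. The maps \eqref{eq:equiv} preserving a code $\cC$ form the group $\Aut(\cC)$.

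Let $A$ be a central simple $\E$-algebra of degree $n$, with an involution $\Theta$ inducing $x\mapsto\bar x$ on $\E$. Then $(A,\Theta)\cong(M_n(\E),*)$, by the Skolem--Noether theorem and the uniqueness of nondegenerate Hermitian forms over $\E$; compare \cite[Theorem~3.4]{SZ}. We may therefore treat $\Fix(\Theta)$ as $\cH_n(\E/\F)$. Following \cite{SZ}, the \textbf{Lyapunov invariant} of an additive code $\cC\subseteq\Fix(\Theta)$ is
\[
\cL(\cC)=\{b\in A: ba+a\Theta(b)\in\cC\text{ for all }a\in\cC\}.
\]

\begin{lemma}\label{lem:intrinsic}
Let $(A,\Theta)$ and $(A',\Theta')$ be two such algebras. The maps \eqref{eq:equiv} are exactly the maps $a\mapsto\psi(a)z$ that send $\Fix(\Theta)$ into $\Fix(\Theta')$, where $\psi:A\to A'$ is a ring isomorphism and $z$ is a unit of $A'$. Here $\tau=\psi|_\E$, and $\cL(\psi(\cC)z)=\psi(\cL(\cC))$.
\end{lemma}

\begin{proof}
Given \eqref{eq:equiv}, take $\psi(a)=Ga^\tau G^{-1}$ and $z=\mu GG^*$. Conversely, write $\psi(a)=Ga^\tau G^{-1}$ and $G_1=G^{-1}z$. Then $GHG_1=G_1^*HG^*$ for all Hermitian $H$, hence for all matrices $H$. This gives $G_1=\mu G^*$ with $\mu=\bar\mu$ scalar. Finally, \eqref{eq:equiv} intertwines the operators $H\mapsto bH+Hb^*$ attached to $b$ and to $\psi(b)$, as observed in \cite[Proposition~5.2]{SZ}.
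\end{proof}

\subsection{Quotients of skew polynomial rings}
Fix an admissible triple $(\K,\sigma,u)$, and set
\[
Q=q^t,\qquad s=2t,\qquad c=u\bar u,\qquad\LL=\F_{q^n}.
\]
Let $F\in\K[Y]$ be the minimal polynomial of $u$, and let $R=\LL[X;\sigma]$, where $X\alpha=\sigma(\alpha)X$. The quotient $A=R/RF(X^n)$ is central simple of degree $n$; see \cite{She}. We identify its center with $\E$ through $X^n=u$. Thus
\[
A=\bigoplus_{r=0}^{n-1}(\LL\otimes_\K\E)X^r,
\]
and $\LL\cap\E=\K$ inside $A$. Put $A_{\le k}=\sum_{|i|\le k}\LL X^i$. The sum is direct when $2k<ns$.

By \cite[Proposition~7]{She}, the class of $a\in R$ has rank $n-\frac1s\deg\gcrd(a,F(X^n))$. Applying this to $aX^k$ gives
\begin{equation}\label{eq:rank}
\rk(a)\ge n-2k/s\qquad\text{for }0\ne a\in A_{\le k}.
\end{equation}

\subsection{Spans of consecutive powers}
Let $f\in\K[x]$ have degree $D$. In $\K[x]/(f)$, let $V_N=\langle1,x,\dots,x^{N-1}\rangle$. Angle brackets always denote $\K$-spans.

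\begin{lemma}\label{lem:stab}
If $1\le N\le D-1$ and $\beta V_N\subseteq V_N$, then $\beta\in\K$.
\end{lemma}

\begin{proof}
We have $\beta\in V_N$. If $\beta$ had degree $e>0$, then $\beta x^{N-e}$ would have degree $N<D$ and so lie outside $V_N$.
\end{proof}

The next lemma is a form of Pad\'e approximation. Related statements on proportional spans of powers appear in \cite[Lemma~6.14]{SZ} and \cite[Lemma~3.2]{SO}.

\begin{lemma}\label{lem:pade}
Let $2\le N\le D-2$ and $y\in\K[x]/(f)$. If $\{g\in V_N:yg\in V_N\}$ has dimension at least $N-1$, then $yg_1=g_2$ for some $g_1,g_2\in V_2$ with $g_1\ne0$.
\end{lemma}

\begin{proof}
The pairs $(g_1,g_2)\in\K[x]^2$ with $yg_1=g_2$ modulo $f$ form a free module of rank two whose determinant has degree $D$. Choose a row reduced basis $b_1,b_2$, with degrees $e_1\le e_2$; see \cite{MS}. This means that $e_1+e_2=D$ and $\deg(a_1b_1+a_2b_2)=\max_i(\deg a_i+e_i)$ for all $a_1,a_2\in\K[x]$. The space in the statement thus has dimension $\max(N-e_1,0)+\max(N-e_2,0)$. If $e_2<N$, this equals $2N-D\le N-2$. Hence $e_2\ge N$ and $e_1\le1$, and $b_1$ is the required pair.
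\end{proof}

\section{A matrix model for the unitary involution}\label{sec:algebra}

Let $\Omega$ be an algebraic closure of $\LL$. For a $\K$-space $U$, write $U_\Omega=\Omega\otimes_\K U$. Put $B=\E_\Omega\cong\Omega^s$, and let the bar act $\Omega$-linearly on $B$. We will often use that solving $\K$-linear conditions commutes with extension of scalars.

Choose $\gamma\in\LL$ with $\mathrm N_{\LL/\K}(\gamma)=c$, and an $n$-periodic sequence $\lambda_i\in\Omega$ with $\lambda_i^2=\sigma^i(\gamma)$. Then $v=u/(\lambda_0\cdots\lambda_{n-1})\in B$ satisfies $v\bar v=1$. We index matrices $M\in M_n(B)$ by $0\le i,k<n$, and extend the indexing to all integers by
\[
M_{i+n,k}=vM_{ik},\qquad M_{i,k+n}=v^{-1}M_{ik}.
\]
The rules $(M^*)_{ik}=\overline{M_{ki}}$ and $(MM')_{ik}=\sum_{l\bmod n}M_{il}M'_{lk}$ then hold for all $i,k\in\Z$. Let $P$ be the matrix with $P_{i,i+1}=1$ and $P_{ik}=0$ for $k\not\equiv i+1$. It satisfies $P^*=P^{-1}$ and $P^n=vI$.

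\begin{proposition}\label{prop:model}
The assignments
\[
\alpha\longmapsto\diag(\sigma^i(\alpha))\quad(\alpha\in\LL),\qquad X\longmapsto\diag(\lambda_i)\,P
\]
define a $B$-algebra isomorphism $A_\Omega\cong M_n(B)$. The map $*$ restricts to an involution $\Theta$ of $A$ with
\[
\Theta(\alpha)=\alpha\quad(\alpha\in\LL),\qquad\Theta(x)=\bar x\quad(x\in\E),\qquad\Theta(X)=X^{-1}\gamma.
\]
\end{proposition}

\begin{proof}
The images satisfy $X\alpha=\sigma(\alpha)X$ and $X^n=u$. The subalgebra $\LL_\Omega$ maps onto the diagonal matrices over $\Omega$. These generate $M_n(B)$ together with $B$ and $P$, and both algebras have dimension $n^2s$ over $\Omega$. Finally, $X^*=P^{-1}\diag(\lambda_i)=X^{-1}\gamma$.
\end{proof}

\section{The codes}\label{sec:codes}

\subsection{Construction}
Put
\[
\ell=t(n-d+1)-1,\qquad\cS_d(\K,\sigma,u)=A_{\le\ell}\cap\Fix(\Theta).
\]
For $c=\gamma=1$, this is the code $\cS_\ell(F)$ of \cite{SZ}. The argument of \cite[Theorem~4.1]{SZ} carries over to all $c$.

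\begin{proposition}
The set $\cS_d(\K,\sigma,u)$ is a maximum additive Hermitian $d$-code.
\end{proposition}

\begin{proof}
As $\Theta(\LL X^i)=\LL X^{-i}$, its elements are the sums $\alpha_0+\sum_{i=1}^\ell(\alpha_iX^i+\Theta(\alpha_iX^i))$ with $\alpha_i\in\LL$. There are $q^{n(\ell+1)}=Q^{n(n-d+1)}$ of them, as in \eqref{eq:bound}. By \eqref{eq:rank}, each nonzero one has rank at least $n-\ell/t>d-1$.
\end{proof}

\begin{proposition}\label{prop:suff}
Up to linear equivalence, $\cS_d(\K,\sigma,u)$ does not depend on $\gamma$. It is linearly equivalent to $\cS_d(\K,\sigma,\kappa u)$ for $\kappa\in\K^\times$, and to $\cS_d(\K,\sigma^{-1},u^{-1})$. For each $\tau\in\Aut(\E)$, it is carried onto $\cS_d(\K,\sigma,\tau(u))$ by an equivalence with field automorphism $\tau$.
\end{proposition}

\begin{proof}
By Hilbert's Theorem~90, any other choice of $\gamma$ has the form $\gamma\alpha/\sigma(\alpha)$. The corresponding involution is $a\mapsto\alpha^{-1}\Theta(a)\alpha$, with fixed space $\Fix(\Theta)\alpha$. So the new code is the old one multiplied by $\alpha$ on the right, and Lemma~\ref{lem:intrinsic} applies.

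Next, change the generator $X$ of $A$. If $\mathrm N_{\LL/\K}(\xi)=\kappa$, then $X_1=\xi X$ satisfies $X_1^n=\kappa u$ and $\Theta(X_1)=X_1^{-1}\xi^2\gamma$. The element $X_2=X^{-1}$ satisfies $X_2\alpha=\sigma^{-1}(\alpha)X_2$, $X_2^n=u^{-1}$ and $\Theta(X_2)=X_2^{-1}\sigma^{-1}(\gamma^{-1})$. Both generators define the same space $A_{\le\ell}$ as $X$.

For the last assertion, extend $\tau|_\K$ to an automorphism of $\LL$ and apply it to the coefficients of skew polynomials.
\end{proof}

We call the case $\ell=0$, that is $(\K,d)=(\F,n)$, \textbf{degenerate}.

\begin{proposition}\label{prop:degenerate}
All degenerate codes are equivalent, and their Lyapunov invariants have at least $Q^{2n}$ elements.
\end{proposition}

\begin{proof}
Here the code is $\LL=\F_{Q^n}$. Identify $A$ with $M_n(\E)$. Then $\E^n$ is a faithful module over the $n$-dimensional \'etale algebra $\LL\otimes\E$, so it is free of rank one. The elements of $\LL$ are self-adjoint, so the standard form becomes $\Tr_{\LL\otimes\E/\E}(\lambda x\bar y)$ for some $\lambda\in\LL^\times$. The code therefore corresponds to the set of forms $\Tr_{\LL\otimes\E/\E}(\alpha x\bar y)$, $\alpha\in\LL$, which involves neither $\sigma$ nor $u$. Its Lyapunov invariant contains $\LL\otimes\E$.
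\end{proof}

From now on, \emph{all codes $\cS_d(\K,\sigma,u)$ are nondegenerate} unless we say otherwise.

\subsection{The codes as band matrices}
Write $\cC=\cS_d(\K,\sigma,u)$, and put
\[
\lv=nt-1-\ell=t(d-1)\ge1,\qquad m=\lfloor\ell/n\rfloor.
\]
For $r\in\Z$, define subspaces of $\E$ by
\[
W_r=\langle u^k:|r+nk|\le\ell\rangle,\qquad Z_r=\langle u^k:|r+nk|\le\lv\rangle,\qquad W_0^+=W_0\cap\F.
\]
Then $W_{r+n}=u^{-1}W_r$ and $\overline{W_r}=W_{-r}$, and the same relations hold for $Z_r$.

The entry of $P^{r+nk}$ at $(i,i+r)$ is $v^k\in\Omega^\times u^k$. Hence Proposition~\ref{prop:model} gives
\begin{equation}\label{eq:band}
(A_{\le\ell})_\Omega=\{M:M_{i,i+r}\in(W_r)_\Omega\text{ for all }i,r\},
\end{equation}
and $\cC_\Omega$ is the Hermitian part of this space. In other words, the entries $M_{ik}$ with $0\le i\le k<n$ of an element of $\cC_\Omega$ vary independently. They range over $(W_{k-i})_\Omega$ if $i<k$, and over $(W_0^+)_\Omega$ if $i=k$.

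Let $\perp$ refer to the form $\Tr_{\E/\K}(xy)$ on $\E$.

\begin{lemma}\label{lem:W}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item The powers defining $W_r$ and $Z_r$ are bases. There is $\delta\in\E^\times$ with $\bar\delta=-\delta$ such that $W_r^\perp=\delta Z_{-r}$ for all $r$.
\item The elements $1$ and $u^k+\bar u^k$, $1\le k\le m$, form a basis of $W_0^+$. So do $1,w,\dots,w^m$, where $w=u+\bar u$ has degree $t$ over $\K$.
\item If $\lv\ge n$, then $m\le t-2$ and $\dim W_r\le s-2$ for all $r$.
\item If $\lv<n$, then $W_0^+=\F$ and $Z_0=\K$. For $0<r<n$, a basis of $Z_r$ consists of $1$ (present if $r\le\lv$) and $u^{-1}$ (present if $r\ge n-\lv$).
\end{enumerate}
\end{lemma}

\begin{proof}
The intervals $[-\ell,\ell]$ and $[nt-\lv,nt+\lv]$ partition a set of $ns$ consecutive integers. So the numbers of powers defining $W_r$ and $Z_{-r}$ add up to $s$, and each set of powers is independent. Part (ii) follows from $\bar u=c/u$ and $u^2-wu+c=0$.

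Let $\delta\ne0$ be orthogonal to the hyperplane $\langle u^k:|k|\le t-1\rangle$. This hyperplane contains $\F$, so $\delta+\bar\delta=0$. It also contains $W_rZ_{-r}$, because $\ell+\lv<nt$. Comparing dimensions proves (i). Parts (iii) and (iv) follow from (i), (ii) and $\ell=nt-1-\lv$.
\end{proof}

It is convenient to write $U_0=W_0^+$, and $U_r=W_r$ for $r\not\equiv0$.

\begin{lemma}\label{lem:rigid}
There is $r_0\in\{0,2\}$, with $n\ge3$ if $r_0=2$, such that
\[
\{\beta\in\E:\beta U_r\subseteq U_r\}=\K\qquad\text{for }r\in\{1,r_0\}.
\]
\end{lemma}

\begin{proof}
Since $1\in W_1$ and $1\in Z_{-1}$, we have $0\ne W_1\ne\E$, and Lemma~\ref{lem:stab} applies to $W_1$. If $t=1$, then $W_0^+=\K$. If $\lv\ge n$, then Lemma~\ref{lem:stab} applies to $W_0^+$ inside $\F=\K(w)$. In these two cases take $r_0=0$. Otherwise $2\le t\le\lv<n$ and $\ell\ge n(t-1)\ge2$. Then $0\ne W_2\ne\E$, and we take $r_0=2$.
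\end{proof}

This lemma will be combined with the following immediate fact. For an involution $\iota$ of a set and a sequence $(x_i)_{i\in\Z}$ in that set,
\begin{equation}\label{eq:parity}
x_{i+r}=\iota(x_i)\ \text{ for all $i$ and }r\in\{1,r_0\}
\quad\Longrightarrow\quad x_i=x_0=\iota(x_0)\ \text{ for all }i.
\end{equation}

The band description also shows that rank distributions cannot tell our codes apart.

\begin{proposition}
The rank distribution of $\cC$ depends only on $Q$, $n$ and $d$.
\end{proposition}

\begin{proof}
By \eqref{eq:band} and Lemma~\ref{lem:W}(i), the orthogonal complement of $A_{\le\ell}$ under $\Tr_{\E/\K}\tr(ab)$ is $\delta A_{\le\lv}$. Let $b$ lie in the dual code of $\cC$. For $a\in A_{\le\ell}$, we have $a+\Theta(a)\in\cC$, so
\[
0=\Tr_{\F/\K}\tr\bigl((a+\Theta(a))b\bigr)=\Tr_{\E/\K}\tr(ab).
\]
Thus $b\in\delta A_{\le\lv}$, and \eqref{eq:rank} gives $b=0$ or $\rk(b)\ge n-d+1$. This says that $\cC$ is an $(n-d)$-design. By \cite[Theorem~3]{Sch18}, the rank distribution of an additive $d$-code that is an $(n-d)$-design is determined by $Q$, $n$, $d$ and its size.
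\end{proof}

\section{The Lyapunov invariant}\label{sec:lyap}

\subsection{Computation in the full range}
Let $\cB=\{y\in\E:y+\bar y\in\K\}$. For $c=1$, $n\ge3$ and $\ell<ns/4$, the following result is \cite[Theorem~5.4]{SZ}.

\begin{theorem}\label{thm:lyap}
Every nondegenerate code $\cC=\cS_d(\K,\sigma,u)$ satisfies $\cL(\cC)=\LL+\cB$. In particular, $|\cL(\cC)|=q^nQ$.
\end{theorem}

\begin{proof}
The inclusion $\LL+\cB\subseteq\cL(\cC)$ is clear, and the count follows from $|\cB|=qQ$ and $\LL\cap\cB=\K$. The invariant is the kernel of a $\K$-linear map $A\to\mathrm{Hom}_\K(\cC,A/\cC)$. Hence
\[
\cL(\cC)_\Omega=\{b\in M_n(B):bM+Mb^*\in\cC_\Omega\text{ for all }M\in\cC_\Omega\}.
\]
For every invertible diagonal matrix $D$ over $\Omega$, we have $D\cC_\Omega D^*=\cC_\Omega$ by \eqref{eq:band}. So $\cL(\cC)_\Omega$ is stable under conjugation by all such $D$. The off-diagonal positions carry distinct nontrivial characters of this torus. Therefore $\cL(\cC)_\Omega$ is spanned by diagonal matrices and by matrices supported at one off-diagonal position.

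\medskip
\noindent\textbf{Step 1: Diagonal elements.}
If $b=\diag(b_i)$, then $(bM+Mb^*)_{ik}=(b_i+\bar b_k)M_{ik}$. Lemma~\ref{lem:rigid} gives $b_i+\bar b_{i+r}\in\Omega$ for $r\in\{1,r_0\}$. Apply \eqref{eq:parity} in $B/\Omega$ with $\iota(x)=-\bar x$. We obtain $b_i\in\Omega+b_0$ and $b_0+\bar b_0\in\Omega$, so that $b\in(\LL+\cB)_\Omega$.

\medskip
\noindent\textbf{Step 2: Conditions on off-diagonal elements.}
Let $b$ be supported at $(i,i+e)$, where $0<e<n$, with entry $\beta$. The entry of $bM+Mb^*$ at $(i,k)$ is $\beta M_{i+e,k}$ for $k\not\equiv i$. At $(i,i)$ it is $\beta M_{i+e,i}+\overline{\beta M_{i+e,i}}$. Thus $\beta$ satisfies the extension to $\Omega$ of the following $\K$-linear conditions:
\begin{enumerate}[label=(R\arabic*)]
\item $\beta W_r\subseteq W_{r+e}$ for all $r\not\equiv0,-e$;
\item $\beta W_0^+\subseteq W_e$;
\item $\Tr_{\E/\F}(\beta W_{-e})\subseteq W_0^+$.
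\end{enumerate}
It suffices to show that no $\beta\in\E^\times$ satisfies them, so suppose that one does. Conjugating the conditions shows that $(n-e,u^{-1}\bar\beta)$ is a solution whenever $(e,\beta)$ is.

\medskip
\noindent\textbf{Step 3: The case $\lv\ge n$.}
Write $W_e=\langle u^{k_1},\dots,u^{k_2}\rangle$, where $k_1\ge-m-1$ and $k_2\le m$. By Lemma~\ref{lem:W}(iii), the powers $u^{k_1-1},\dots,u^{k_2+1}$ are independent. By (R2), we have $\beta\in W_e$. Let $f_1\le f_2$ be the extreme exponents of $\beta$.

The product $\beta(u^k+c^ku^{-k})$ has extreme exponents $f_1-k$ and $f_2+k$, and it lies in $W_e$ for $1\le k\le m$. Induction on $k$ gives $k_1\le f_1-m$ and $f_2+m\le k_2$. Consequently
\[
\beta W_0\subseteq W_e,\qquad\beta=\beta_1+\beta_2u^{-1}\quad\text{with }\beta_1,\beta_2\in\K.
\]
We claim that $\beta_1=0$.

If $\ell\not\equiv-e$, then $\beta W_\ell\subseteq W_{\ell+e}$, by (R1) or by $\beta W_0\subseteq W_e$. Since $1\in W_\ell$ and $W_{\ell+e}\subseteq\langle u^{-1},\dots,u^{-(s-2)}\rangle$, we get $\beta_1=0$.

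If $\ell\equiv-e$, then $\ell+e=n(m+1)$, so $u^{m+1}\in W_{-e}$. Now (R3) gives
\[
\beta_1(u^{m+1}+\bar u^{m+1})+\beta_2(u^m+\bar u^m)\in W_0^+.
\]
As $m+1\le t-1$, this again forces $\beta_1=0$.

The claim also applies to the solution $u^{-1}\bar\beta=c^{-1}\beta_2+\beta_1u^{-1}$. Hence $\beta_2=0$, a contradiction.

\medskip
\noindent\textbf{Step 4: The case $\lv<n$.}
By symmetry, assume $e\le n/2$. Here $W_0^+=\F$, and the kernel of $\Tr_{\E/\F}$ is $\delta\F$. Taking orthogonal complements turns (R1) and (R2) into
\[
\beta Z_r\subseteq Z_{r+e}\quad(r\not\equiv0,-e),\qquad\beta Z_{-e}\subseteq\F.
\]
We use the description of $Z_r$ in Lemma~\ref{lem:W}(iv).

Suppose $e\le\lv$. Then $1\in Z_{-e}$, so $\beta\in\F$. As $u\notin\F$, it follows that $u\notin Z_{-e}$, which means $\lv+e<n$. Taking $r=\lv$ gives $\beta\in Z_{\lv+e}\subseteq\K u^{-1}$, contradicting $\beta\in\F^\times$.

Suppose $e>\lv$, so that $\lv<e<n-\lv$. Taking $r=1$ gives $\beta\in Z_{e+1}\subseteq\K u^{-1}$, while $r=-1$ gives $\beta\in Z_{e-1}\subseteq\K$. This contradiction finishes the proof.
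\end{proof}

\subsection{Comparison with Schmidt's codes}

\begin{corollary}\label{cor:schmidt}
A nondegenerate code $\cS_d(\K,\sigma,u)$ is not equivalent to a degenerate one, to a trace code of \cite[Theorems~4 and~5]{Sch18}, or to the $2$-code of Hermitian matrices with zero diagonal.
\end{corollary}

\begin{proof}
Since $q^nQ<Q^{2n}$, it is enough to show that the other codes have Lyapunov invariants of size at least $Q^{2n}$. For degenerate codes this is Proposition~\ref{prop:degenerate}. The invariant of the zero-diagonal code contains all diagonal matrices.

Schmidt's codes consist of sums of forms on $\F_{Q^{2n}}$ of the types
\[
\Tr\bigl(axy^{Q^i}+a^Qx^{Q^{i+1}}y^Q\bigr)\quad(a\in\F_{Q^{2n}}),\qquad\Tr\bigl(a_0xy^{Q^n}\bigr)\quad(a_0\in\F_{Q^n}).
\]
Here $\Tr$ is the trace to $\E$, the index $i$ is odd, and the second type occurs only for odd $n$. For $\alpha\in\F_{Q^{2n}}$, the Lyapunov operator $H(x,y)\mapsto H(\alpha x,y)+H(x,\alpha y)$ multiplies $a$ by $\alpha+\alpha^{Q^i}$ and $a_0$ by $\alpha+\alpha^{Q^n}$. It therefore preserves the code.
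\end{proof}

\section{Equivalence}\label{sec:equiv}

\subsection{Main results}
Let $\cC=\cS_d(\K,\sigma,u)$ and $\cC'=\cS_d(\K',\sigma',u')$ be nondegenerate codes in $\cH_n(\E/\F)$, where $2\le d\le n$. Objects attached to $\cC'$ carry a prime.

\begin{theorem}[Classification]\label{thm:main}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item The codes $\cC$ and $\cC'$ are linearly equivalent if and only if $\K'=\K$ and there is $\varepsilon\in\{1,-1\}$ with $\sigma'=\sigma^\varepsilon$ and $u'\in\K^\times u^\varepsilon$.
\item They are equivalent if and only if $\K'=\K$, $\sigma'=\sigma^{\pm1}$, and $u'\in\K^\times\tau(u)$ for some $\tau\in\Aut(\E)$.
\end{enumerate}
\end{theorem}

For $k$ coprime to $p$, let $\ord_k(p)$ be the multiplicative order of $p$ modulo $k$.

\begin{theorem}[Automorphism groups]\label{thm:aut}
The linear automorphisms of $\cC$ are the $n(q^n-1)$ maps
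\[
a\longmapsto\kappa\,g\,a\,\Theta(g),\qquad\kappa\in\K^\times,\quad g\in\LL^\times X^i,\quad0\le i<n.
\]
If $k$ is the order of $u\K^\times$ in $\E^\times/\K^\times$, then
\[
|\Aut(\cC)|=\frac{2hn(q^n-1)}{\ord_k(p)}
\]
for $n\ge3$. For $n=2$, the order is twice this number.
\end{theorem}

For a subfield $\F_q$ of $\F$, with $q^s=Q^2$, define
\[
\mathcal N(q)=\sum_k\frac{\phi(k)}{\ord_k(p)}.
\]
The sum runs over the divisors $k$ of $Q+1$ that do not divide $(q^e-1)/(q-1)$ for any proper divisor $e$ of $s$.

\begin{corollary}[Number of classes]\label{cor:count}
If $(\K,d)\ne(\F,n)$, the codes with base field $\K=\F_q$ form exactly $\lceil\phi(n)/2\rceil\,\mathcal N(q)$ equivalence classes, and different base fields give different classes. Moreover,
\[
\mathcal N(Q)\ge\frac Q{2h},\qquad\mathcal N(q)=\frac Q{2h}+O(Q^{1/3}),
\]
with an absolute implied constant. In particular, for $2\le d\le n-1$ there are at least $\phi(n)Q/(4h)$ pairwise inequivalent maximum additive $d$-codes in $\cH_n(\E/\F)$.
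\end{corollary}

\subsection{Proof strategy}
By Theorem~\ref{thm:lyap}, an equivalence preserves $\LL$, so it is monomial in the band model. It then makes the spaces $W_r$ and $W'_r$ proportional after a reindexing, except that only $W_0^+$ is visible on the diagonal. We recover the rest of $W_0$ separately. Finally we assemble all the $W_r$ into a single span of consecutive powers and apply Lemma~\ref{lem:pade}.

\subsection{Reduction to monomial maps}
Let $\Phi(a)=\psi(a)z$ be a linear equivalence from $\cC$ to $\cC'$. For $n\ge3$, the next argument is essentially that of \cite[Lemma~6.8]{SZ}.

\begin{lemma}\label{lem:normal}
We have $\K'=\K$ and $\psi(\LL)=\LL$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:intrinsic} and Theorem~\ref{thm:lyap} give $q=q'$ and $\psi(\LL+\cB)=\LL+\cB$. So $\psi$ preserves $\LL+\E$ and $\LL\otimes\E$. If $n=2$, the algebra $\LL\otimes\E$ has only two $\E$-automorphisms, and both preserve $\LL$.

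Let $n\ge3$ and $\alpha_1\in\LL\setminus\K$. Choose $\alpha_2\in\LL$ so that $\alpha_1,\alpha_2$ are independent modulo $\K$, and write $\psi(\alpha_i)=\alpha_i'+y_i$ with $\alpha_i'\in\LL$ and $y_i\in\E$. Then $\alpha_1',\alpha_2'$ are also independent modulo $\K$. Since $\psi(\alpha_1\alpha_2)\in\LL+\E$, we have $\alpha_1'\otimes y_2+\alpha_2'\otimes y_1=0$ in $(\LL/\K)\otimes(\E/\K)$. Hence $y_1\in\K$.
\end{proof}

The maps listed in Theorem~\ref{thm:aut} preserve $A_{\le\ell}$ and $\Fix(\Theta)$, so they are automorphisms of $\cC$. After composing with one for which $g=X^i$, we may assume that $\psi$ is the identity on $\LL$. Fix an integer $j$ with $\sigma=(\sigma')^j$.

\begin{lemma}\label{lem:mono}
There are $\mu\in\F^\times$ and $\rho\in\E^\times$ such that
\begin{gather}
W'_{jr}=\mu\rho^{-r}W_r\quad(r\not\equiv0),\qquad(W'_0)^+=\mu W_0^+,\label{eq:prop}\\
\rho\bar\rho\in\K,\qquad\rho^n\in\K^\times(u')^j/u.\label{eq:rho}
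\end{gather}
If $\cC'=\cC$, $j=1$ and $\mu,\rho\in\K$, then $\Phi(a)=\kappa\alpha a\alpha$ for some $\kappa\in\K^\times$ and $\alpha\in\LL^\times$.
\end{lemma}

\begin{proof}
Extend $\Phi$ to $A_\Omega$, and use Proposition~\ref{prop:model} on both sides. The isomorphism $\psi$ sends the $i$th diagonal idempotent to the $(ji)$th one, so it is conjugation by a monomial matrix $G$. The computation in Lemma~\ref{lem:intrinsic} shows that $\Phi(M)=\mu_0GMG^*$ with $\mu_0\in\F_\Omega^\times$. We absorb a square root of $\mu_0$ in $\F_\Omega$ into $G$. Then there are $g_i\in B^\times$ with $g_{i+n}=g_i(v')^j/v$ and
\[
\Phi(M)_{ji,jk}=g_iM_{ik}\bar g_k\qquad(i,k\in\Z).
\]
By \eqref{eq:band}, for $r=0$ and for $r\not\equiv0$,
\begin{equation}\label{eq:g}
g_i\bar g_{i+r}(U_r)_\Omega=(U'_{jr})_\Omega.
\end{equation}

Let $r\in\{1,r_0\}$. By \eqref{eq:g}, the space $\{\beta\in\E:\beta U_r\subseteq U'_{jr}\}$ is nonzero and $\dim U_r=\dim U'_{jr}$. By Lemma~\ref{lem:rigid}, this space is a line $\K\beta_r$. Writing $[\,\cdot\,]$ for classes in $B^\times/\Omega^\times$, we get $[g_i\bar g_{i+r}]=[\beta_r]$ for all $i$.

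Now apply \eqref{eq:parity} to $x_i=[g_{i+1}/g_i]$, with $\iota(x)=\bar x^{-1}$. All $x_i$ equal one class $[\rho]$, and $[\rho\bar\rho]=1$. Therefore
\[
[g_i\bar g_{i+r}]=[\mu\rho^{-r}],\qquad\text{where }[\mu]=[g_0\bar g_0].
\]
The classes $[\mu\rho^{-1}]$ and $[\mu\rho^{-r_0}]$ have representatives in $\E^\times$, and $|r_0-1|=1$. So we may choose $\mu,\rho\in\E^\times$. Then $\bar\mu=\mu$, and \eqref{eq:g} descends to \eqref{eq:prop}. The relations $[\rho\bar\rho]=1$ and $[\rho^n]=[g_n/g_0]$ give \eqref{eq:rho}.

Under the additional assumptions, all $g_i$ lie in $\Omega^\times g_0$ and $g_0\bar g_0\in\Omega$. Hence $\Phi(M)=DMD$ for a diagonal matrix $D$ over $\Omega$. It follows that $z$ and $\psi(X)X^{-1}$ lie in $A\cap\LL_\Omega=\LL$. The second element has norm $1$, because $\psi(X^n)=X^n$. By Hilbert's Theorem~90, $\psi$ is conjugation by some $\alpha\in\LL^\times$. As in Lemma~\ref{lem:intrinsic}, $z=\kappa\alpha^2$ with $\kappa\in\F$, and $\kappa\in\F\cap\LL=\K$.
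\end{proof}

Replacing $(j,\rho)$ by $(j+nk,\rho(u')^k)$ preserves \eqref{eq:prop} and \eqref{eq:rho}, with the same $\mu$.

\subsection{The diagonal component}

\begin{lemma}\label{lem:zero}
We have $W'_0=\mu W_0$. Consequently $W'_{jr}=\mu\rho^{-r}W_r$ for all $r\in\Z$.
\end{lemma}

\begin{proof}
The second assertion follows from the first, together with \eqref{eq:prop} and \eqref{eq:rho}. If $m=0$, then $W_0=W_0^+$ and there is nothing to prove. Assume $m\ge1$, so that $t\ge2$.

\medskip
\noindent\textbf{Case 1: $\lv\ge n$.}
The dimension $N$ of $W_1$ satisfies $2\le N\le s-2$. The space $W'_j$ is a scalar multiple of $W_1$ and is spanned by $N$ consecutive powers of $u'$. Hence $\dim(W_1\cap(u')^{-1}W_1)\ge N-1$. By Lemma~\ref{lem:pade}, $u'$ is a quotient of two elements of $\langle1,u\rangle$. They are independent, since $u'\notin\K$. Thus $\langle1,u'\rangle$ is a scalar multiple of $\langle1,u\rangle$. Taking spans of products of $2m$ elements, we find $\mu_1\in\E^\times$ with $W'_0=\mu_1W_0$.

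Both $W_0$ and $W'_0$ are stable under the bar. So $\bar\mu_1/\mu_1\in\K$ by Lemma~\ref{lem:stab}, and therefore $\bar\mu_1=\pm\mu_1$. If $\bar\mu_1\ne\mu_1$, the $(m+1)$-dimensional space $\mu_1W_0^+$ would lie in the $(-1)$-eigenspace of the bar on $W'_0$, which has dimension $m$. Hence $\mu_1\in\F$, and $\mu_1W_0^+=(W'_0)^+=\mu W_0^+$. Lemma~\ref{lem:stab}, applied in $\K(w)$, gives $\mu_1\in\K\mu$.

\medskip
In the remaining cases $2\le t\le\lv<n$. Put $\nu=\delta/(\delta'\mu)\in\F^\times$. Taking orthogonal complements in \eqref{eq:prop} gives
\begin{equation}\label{eq:Z}
Z'_{jr}=\nu\rho^{-r}Z_r\qquad(r\not\equiv0).
\end{equation}
Since $Z_0=Z'_0=\K$, the equality $W'_0=\mu W_0$ is equivalent to $\nu\in\K$.

\medskip
\noindent\textbf{Case 2: $\lv\le n-2$.}
Here $Z_1=\K$, so $Z'_j$ is one-dimensional. This means that exactly one representative of $j$ modulo $n$ lies in $[-\lv,\lv]$. Choose it. Then $Z'_j=\K$ and $|j|+\lv<n$.

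By \eqref{eq:Z} with $r=1$, we have $\rho\in\K\nu\subseteq\F$, so $\rho^2=\rho\bar\rho\in\K$. Since $1\in Z_2$ and $n\ge4$, the case $r=2$ gives $\nu\in Z'_{2j}$. This space is spanned by at most two consecutive powers $(u')^k$, whose exponents satisfy
\[
n|k|\le2|j|+\lv<2n.
\]
Hence $\nu$ lies in $\langle1,u'\rangle$ or in $\langle1,(u')^{-1}\rangle$. Both spaces meet $\F$ in $\K$, so $\nu\in\K$.

\medskip
\noindent\textbf{Case 3: $\lv=n-1$.}
Now $Z_r=u^{-\lfloor r/n\rfloor}\langle1,u^{-1}\rangle$ for all $r\not\equiv0$, and similarly for $Z'_r$. Take $0<j<n$. For $1\le r\le n-2$, equation \eqref{eq:Z} gives $Z'_{j(r+1)}=\rho^{-1}Z'_{jr}$. By Lemma~\ref{lem:stab},
\[
\rho\in\K^\times(u')^{\epsilon_r},\qquad\epsilon_r=\lfloor j(r+1)/n\rfloor-\lfloor jr/n\rfloor\in\{0,1\}.
\]
As $u'\notin\K$, all the $\epsilon_r$ are equal, and their sum is $j-1$. So either $j=1$ and $\rho\in\K$, or $j=n-1$ and $\rho\in\K u'$. In the second case, replace $j$ by $-1$.

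In both cases we now have $j=\pm1$ and $\rho\in\K$. Then \eqref{eq:rho} gives $u\in\K(u')^j$, whence $Z'_j=Z_1$. Thus $\nu Z_1=Z_1$ by \eqref{eq:Z}, and $\nu\in\K$ by Lemma~\ref{lem:stab}.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The conditions in (i) are sufficient by Proposition~\ref{prop:suff}. For necessity, keep the notation above. Choose integers $e,k$ with $je=1+nk$, and put $\eta=\rho^e(u')^{-k}$. By Lemma~\ref{lem:zero}, for every $r$,
\[
W'_{jr}=\mu\rho^{-r}W_r,\qquad W'_{jr+1}=(u')^kW'_{j(r+e)}=\mu\rho^{-r}\eta^{-1}W_{r+e}.
\]
Each integer $r+nl$ in $[-\ell,\ell-1]$ contributes the basis element $(u')^l$ to $W'_r\cap W'_{r+1}$. Therefore
\begin{equation}\label{eq:sum}
\sum_{r\bmod n}\dim(W_r\cap\eta^{-1}W_{r+e})=\sum_{r\bmod n}\dim(W'_r\cap W'_{r+1})\ge2\ell.
\end{equation}

Consider the commutative algebra
\[
\K[x]/(F(x^n))=\bigoplus_{r\bmod n}\E x^r,\qquad x^n=u.
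\]
It has dimension $ns$, and it contains the subspace
\[
\cW=\bigoplus_{r\bmod n}W_rx^r=\langle x^{-\ell},\dots,x^\ell\rangle.
\]
For $y=\eta x^e$, inequality \eqref{eq:sum} says that $\dim(\cW\cap y^{-1}\cW)\ge2\ell$. Since $\ell,\lv\ge1$, we have $3\le2\ell+1\le ns-3$. Lemma~\ref{lem:pade} thus gives
\[
y(a_0+a_1x)=b_0+b_1x,\qquad a_i,b_i\in\K,\quad(a_0,a_1)\ne(0,0).
\]
Compare homogeneous components, noting that $e\not\equiv0$. If $a_0\ne0$, then $a_0y=b_1x$. If $a_0=0$, then $a_1yx=b_0$. In either case
\begin{equation}\label{eq:y}
y\in\K^\times x^\varepsilon\qquad\text{for some }\varepsilon\in\{1,-1\}.
\end{equation}
Hence $e\equiv\varepsilon$ and $\sigma'=\sigma^e=\sigma^\varepsilon$. Moreover, by \eqref{eq:rho},
\[
y^n=\rho^{ne}(u')^{-nk}u^e\in\K^\times u'.
\]
Together with \eqref{eq:y}, this gives $u'\in\K^\times u^\varepsilon$ and proves (i).

By Proposition~\ref{prop:suff}, an equivalence from $\cC$ to $\cC'$ with field automorphism $\tau$ exists if and only if $\cS_d(\K,\sigma,\tau(u))$ is linearly equivalent to $\cC'$. Part (ii) now follows from (i), because $\K^\times u^{-1}=\K^\times\bar u$.
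\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aut}]
Let $\Phi$ be a linear automorphism, normalized so that $\psi$ is the identity on $\LL$. In the preceding proof take $\cC'=\cC$ and $j=e=1$, so that $y=\rho x$. If $\varepsilon=-1$ in \eqref{eq:y}, then $n=2$ and $u^2\in\K$. This forces $t=1$ and $d=n$, which is the degenerate case. Hence $\varepsilon=1$ and $\rho\in\K$.

Now $\mu W_1=W_1$, so $\mu\in\K$. By the last part of Lemma~\ref{lem:mono}, $\Phi$ is one of the listed maps. Two pairs $(\kappa,g)$ give the same map exactly when they are related by $(\kappa,g)\mapsto(\lambda^{-2}\kappa,\lambda g)$ with $\lambda\in\K^\times$. So there are $n(q^n-1)$ maps.

For $n\ge3$, Theorem~\ref{thm:main}(i) shows that $\tau$ is the field automorphism of an element of $\Aut(\cC)$ if and only if $\tau(u)\in\K^\times u$. There are $2h/\ord_k(p)$ such $\tau$. For $n=2$, the coset $\K^\times u^{-1}=\K^\times\bar u$ is also allowed. It differs from $\K^\times u$ because $t\ge2$, so the number doubles.
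\end{proof}

\subsection{Enumerative consequences}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
The group $\Gamma=\{u\in\E^\times:u\bar u\in\K\}/\K^\times$ is cyclic of order $Q+1$, and $\Aut(\E)$ acts on it through the powers of $p$. For $e\mid s$, a class of order $k$ lies in $\F_{q^e}^\times/\K^\times$ if and only if $k$ divides $(q^e-1)/(q-1)$. Hence $\mathcal N(q)$ counts the orbits of classes that generate $\E$ over $\K$. There are $\lceil\phi(n)/2\rceil$ sets $\{\sigma,\sigma^{-1}\}$, so Theorem~\ref{thm:main}(ii) gives the exact count.

For $q=Q$, all $Q$ nontrivial classes generate $\E$, and each orbit has at most $2h$ elements. Thus $\mathcal N(Q)\ge Q/(2h)$.

In general, suppose that a class of order $k$ fails to generate $\E$ or has an orbit of size less than $2h$. Then $k\mid p^f-1$ for a proper divisor $f$ of $2h$. Since also $k\mid Q+1$, either $f\mid h$ and $k\le2$, or $2h/f$ is odd and $k\mid p^{f/2}+1$ with $f/2\le h/3$. There are only $O(Q^{1/3})$ such classes, which proves the estimate.
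\end{proof}

For the codes originally considered in \cite{SZ}, the classification reads as follows. Let $N_q(s)$ be the number of monic irreducible self-reciprocal polynomials of degree $s$ over $\F_q$.

\begin{corollary}
Fix $\K=\F_q$ and $\sigma$, and let $2\le d\le n$ with $(s,d)\ne(2,n)$. Let $F$ and $G$ be two such polynomials. Then $\cS_\ell(F)$ and $\cS_\ell(G)$ are equivalent if and only if
\[
G(Y)=F^\tau(\pm Y)\qquad\text{for some }\tau\in\Aut(\F_q).
\]
In particular, these codes form at least $N_q(s)/(\gcd(2,q-1)\log_pq)$ classes.
\end{corollary}

\begin{proof}
Roots $u$ of $F$ and $u'$ of $G$ have norm $1$ over $\F$. So a relation $u'=\kappa\tau(u)$ with $\kappa\in\K^\times$ forces $\kappa=\pm1$. Now apply Theorem~\ref{thm:main}(ii).
\end{proof}

This bound is larger than that of \cite[Corollary~6.3(iii)]{SZ} by the factor $sq(q^2-1)/\gcd(2,q-1)$, up to rounding. It also holds without the restriction $n<\ell<ns/4$.

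\begin{remark}
Theorem~\ref{thm:main} classifies the family $\cS_d(\K,\sigma,u)$, not all maximum additive Hermitian codes. Indeed, Corollary~\ref{cor:schmidt} exhibits codes outside it, and we make no comparison with the $2$-codes of \cite{TZ}. Our results also do not bear on the largest size of a non-additive $d$-code for even $d$, which remains open.
\end{remark}

\end{document}
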